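\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\begin{document}

\title[Birational classification of moduli spaces]
{Birational classification of moduli spaces of sheaves on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

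\maketitle

\section{Introduction}\label{sect:intro}

Let $X$ be a complex abelian surface. Its Mukai lattice is
$\Lambda(X):=H^{ev}(X,\Z)$ with the pairing
\begin{equation}
\langle (r,c,a),(r',c',a') \rangle:=(c,c')-ra'-r'a .
\end{equation}
We set $q(x):=\langle x,x\rangle/2$.
The Mukai vector $v(E):=\ch(E)$ of an object $E \in {\bf D}(X)$ lies in
$N(X):=\Z \oplus \NS(X) \oplus \Z$, whose orthogonal complement is the
transcendental lattice $T(X)$.
We say that $v=(r,c,a) \in N(X)$ is {\it positive} if $q(v)>0$ and
either $r>0$, or $r=0$ and $c$ is ample.
We then write $v=mv_0$ with $m>0$ and $v_0$ primitive, put $n:=q(v_0)$,
and call $(m,n)$ the {\it type} of $v$.

Let $\overline{M}_H(v)$ be the moduli space of $H$-semi-stable sheaves
with Mukai vector $v$, and $M_H(v)$ its stable locus.
The polarization $H$ is always assumed to be general, that is, to lie on
no wall for $v$.

\begin{defn}
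A {\it Fourier-Mukai transform} from an abelian surface $Y$ to $X$ is
an equivalence ${\bf D}(Y) \to {\bf D}(X)$, or the composite of such an
equivalence with the derived dual $D$.
The induced Hodge isometry $\Lambda(Y) \to \Lambda(X)$ is denoted by
the same letter.
\end{defn}

Yoshioka \cite[Thm. 1.1]{Y2} proved that Mukai vectors related by a
Fourier-Mukai transform have birationally equivalent moduli spaces.
We determine exactly when two moduli spaces are birationally equivalent.

\begin{thm}\label{thm:main}
Let $v \in N(X)$ and $w \in N(Y)$ be positive Mukai vectors.
Then $\overline{M}_{H'}(w)$ is birationally equivalent to
$\overline{M}_H(v)$ if and only if $v$ and $w$ have the same type
$(m,n)$ and one of the following holds.
\begin{enumerate}
\item
$(m,n) \ne (1,1),(2,1)$, and $\Phi(w)=v$ for a Fourier-Mukai transform
$\Phi$.
\item
$(m,n)=(2,1)$, and $\Phi(w) \equiv v \mod 4\Lambda(X)$ for a
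Fourier-Mukai transform $\Phi$.
\item
$(m,n)=(1,1)$, and $Y \times \widehat{Y} \cong X \times \widehat{X}$.
\end{enumerate}
\end{thm}

Type $(2,1)$ is the case of O'Grady \cite{OG1}.
There the theorem gives birational equivalences which do not come from
Fourier-Mukai transforms.
Call a vector $v_0 \in N(X)$ {\it even} if
$\langle v_0,N(X) \rangle \subset 2\Z$, and {\it odd} otherwise.

\begin{cor}\label{cor:OG}
\begin{enumerate}
\item
If $v_0 \in N(X)$ is odd and of type $(1,1)$, then
$\overline{M}_H(2v_0)$ is birationally equivalent to the moduli space
$\overline{M}_{H'}(2,0,-2)$ on $X$.
\item
For every $l$, there are an abelian surface $X$ of Picard number one and
$l$ odd vectors $u_i \in N(X)$ of type $(1,1)$, no two of which are
related by a Fourier-Mukai transform.
Hence the $l$ spaces $\overline{M}_H(mu_i)$ are all birationally
equivalent if $m \leq 2$, and pairwise inequivalent if $m \geq 3$.
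\end{enumerate}
\end{cor}

Some parts of Theorem \ref{thm:main} are known.
The sufficiency of (1) is Yoshioka's theorem; see \cite{MYY} for its
explanation by wall-crossing.
Case (3) is the isomorphism $M_H(v) \cong X \times \widehat{X}$
\cite{Y1}.
The necessity of (1) for $w=(1,0,-n)$, $n \geq 3$, is essentially
\cite[Prop. 3.39]{Y3}.
For $m=1$ and $n \geq 3$ it follows from the computation of the
monodromy group of generalized Kummer varieties by Markman \cite{Ma2}
and Mongardi \cite{Mo}.
Chen, Li and Zhang \cite{CLZ} use this group to lift birational
self-maps of Albanese fibers to Fourier-Mukai transforms, also on
twisted surfaces.
For $m \geq 2$ and $n \geq 3$ one can argue similarly with the result
of Buelli \cite{Bu}.
To our knowledge, both directions of (2) are new, as is the necessity
of (1) for $n \leq 2$.

Our proof of (1) is the same for all types and does not use monodromy
groups.
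A finite subgroup of $X \times \widehat{X}$ acts on the Albanese fiber,
and we use the commutator pairings of this action.
Such pairings were studied on irreducible symplectic manifolds by
O'Grady \cite{OG2}.
For (2) we combine them with the Torelli theorem of Mongardi and
Rapagnetta \cite{MR} and with strong approximation.

\section{Preliminaries}\label{sect:pre}

We write $v^\perp$ for the orthogonal complement of $v$ in $\Lambda(X)$.
If $q(y) \ne 0$, then $R_y(x):=x-\langle x,y \rangle y/q(y)$ is the
reflection in $y$.
The Poincar\'e line bundle is denoted by ${\bf P}$.

\subsection{Fourier-Mukai transforms}

We need Yoshioka's theorem in the following form.

\begin{prop}[\cite{Y2}]\label{prop:Y}
If $v,w$ are positive and $\Phi(w)=v$ for a Fourier-Mukai transform
$\Phi$, then $\overline{M}_{H'}(w)$ is birationally equivalent to
$\overline{M}_H(v)$.
\end{prop}

\begin{proof}
If $\Phi$ is an equivalence, \cite[Thm. 1.1]{Y2} gives a Fourier-Mukai
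transform $\Phi'$ which sends a general member of $M_{H'}(w_0)$ to a
member of $M_H(v_0)$.
Let us check that the same holds if $\Phi$ involves $D$.
After tensoring with a high power of $H$ and applying the equivalence
with kernel ${\bf P}$, we may assume that $\rk v_0>n^2$.
It is then enough to see that every $E \in M_H(v_0)$ is $\mu$-stable and
locally free, so that $D$ preserves stability.

Write $v_0=(lr,lc,a)$ with $(r,c)$ primitive.
Then $l \mid n$, so $r>n$.
The double duals of the $\mu$-stable factors of $E$ have Mukai vectors
$(l_ir,l_ic,a_i)$ with $\sum l_i=l$ and $\sum a_i \geq a$.
The Bogomolov inequality gives $a_i/l_i-a/l \leq n/(rl^2)<1/l^2$, and
hence $a_i/l_i \leq a/l$.
So $a_i/l_i=a/l$ for all $i$.
Since $\gcd(l,a)=1$, there is only one factor, and $E=E^{\vee\vee}$.

For a general $E \in M_{H'}(w_0)$, the object $\Phi'(E^{\oplus m})$ is a
semi-stable sheaf.
This condition is open, and the stacks of semi-stable sheaves are
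irreducible with dense stable loci \cite{KLS}.
Hence $\Phi'$ induces the desired birational map.
\end{proof}

The variety $X \times \widehat{X}$ is a derived invariant \cite{Or}.
So in Theorem \ref{thm:main} we are free to replace $v$ and $w$ by
Fourier-Mukai transforms.
From now on we only use moduli spaces of sheaves of positive rank.

An orientation preserving isomorphism $H^1(Y,\Z) \cong H^1(X,\Z)$
identifies $\Lambda(Y)$ with $\Lambda(X)$.
This defines the determinant of an isometry
$\Lambda(Y) \to \Lambda(X)$, independently of the choice.
The following is known (see \cite[Thm. C]{CLZ} for a twisted version).

\begin{prop}\label{prop:torelli}
Every Hodge isometry $g:\Lambda(Y) \to \Lambda(X)$ of determinant $1$ is
induced by a Fourier-Mukai transform.
\end{prop}

\begin{proof}
Equivalences act on cohomology through a spin group
\cite[Sect. 4]{GLO}, so they have determinant $1$.
The vector $u:=g(0,0,1) \in N(X)$ is isotropic and
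$\langle u,g(1,0,0) \rangle=-1$.
Hence the stable semi-homogeneous sheaves with Mukai vector $\pm u$ have
a fine moduli space, which is an abelian surface, and the universal
family defines an equivalence \cite{Mu}, \cite{Or}.
So we may assume that $g(0,0,1)=(0,0,1)$.
After tensoring with a line bundle, also $g(1,0,0)=(1,0,0)$.
Then $g$ restricts to a Hodge isometry of $H^2$ of determinant $1$.
By Shioda \cite{S}, this restriction or its negative comes from an
isomorphism of surfaces.
The sign is accounted for by $D$.
\end{proof}

\subsection{Albanese map}\label{subsect:albanese}

The group $A:=X \times \widehat{X}$ acts on $\overline{M}_H(v)$ by
$(x,y) \cdot E=T_x^*E \otimes {\bf P}_y$.
We describe this action by Clifford multiplication, as in \cite{Ma2}.
Put
\[
V:=H_1(A,\Z)=H_1(X,\Z) \oplus H^1(X,\Z),
\]
so that $A=V_\R/V$.
We let $\xi=(t,\alpha) \in V$ act on
$H^*(X,\Z)=\bigwedge^* H^1(X,\Z)$ as $\iota_t+\alpha \wedge$, where
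$\iota_t$ is the contraction.
Classes of degree $2$ on a torus are viewed as alternating forms on
$H_1$.

Two elements $\xi=(t,\alpha)$ and $\xi'=(t',\alpha')$ of $V$ define a
map $(\R/\Z)^2 \to A$.
Let $s,s'$ be the standard basis of $H^1((\R/\Z)^2,\Z)$.
If $v(E)=v$, the pull-back of the family
$\{T_x^*E \otimes {\bf P}_y\}$ to $(\R/\Z)^2 \times X$ has Chern
character
\begin{equation}\label{eq:ch}
e^{s\alpha+s'\alpha'}e^{s\iota_t+s'\iota_{t'}}v
=v+s\,\xi v+s'\xi' v+ss'\bigl(\alpha'(t)v-\xi\xi' v\bigr).
\end{equation}
We set
\[
V_v:=\{\xi \in V_\R \mid \xi v \in H^{odd}(X,\Z)\},\qquad
\Gamma_v:=V_v/V \subset A .
\]

\begin{lem}\label{lem:normal}
Let $v$ be of type $(m,n)$.
There are an isometry $\psi$ of $\Lambda(X)$ of determinant $1$ with
$\psi(v)=(m,0,-mn)$ and an isomorphism
\[
\Gamma_v \cong H_1(X,\Z/mn) \oplus H^1(X,\Z/m)
\]
with the following property.
If $\xi,\xi' \in V_v$ map to $(t,\alpha),(t',\alpha')$, and
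$x \in v^\perp$ has $\psi(x)=(r,c,nr)$, then
\begin{equation}\label{eq:normal}
\langle \xi\xi' v,x \rangle \equiv
\frac{c(t,t')}{mn}+\frac{1}{m}\int_X c \wedge \alpha \wedge \alpha'
+\frac{r}{m}\bigl(\alpha(t')-\alpha'(t)\bigr) \mod \Z .
\end{equation}
\end{lem}

\begin{proof}
The operators $e^c \wedge$ for $c \in H^2(X,\Z)$ and $e^{\iota_\beta}$
for $\beta \in \bigwedge^2 H_1(X,\Z)$ are automorphisms of $H^*(X,\Z)$.
They preserve the parity and normalize $V$.
On $\Lambda(X)$ they are the Eichler transvections attached to $(0,0,1)$
and $(1,0,0)$.
By Eichler's criterion \cite[Prop. 3.3]{GHS}, the group they generate is
transitive on primitive vectors of a given square.
So we may assume that $v=m(1-n\varrho)$, where $\varrho$ is the class of
a point.

For $\xi=(t/mn,\alpha/m)$ we have $\xi v=\alpha-\iota_t\varrho$.
Thus $\xi \in V_v$ if and only if $t$ and $\alpha$ are integral.
For $\xi'=(t'/mn,\alpha'/m)$ we get
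\[
\xi\xi' v=\left(\frac{\alpha'(t)}{mn},\;
\frac{\alpha \wedge \alpha'}{m}-\frac{\iota_t\iota_{t'}\varrho}{mn},\;
-\frac{\alpha(t')}{m}\right).
\]
Since $\int_X c \wedge \iota_t\iota_{t'}\varrho=-c(t,t')$, this gives
\eqref{eq:normal}.
\end{proof}

The Albanese map ${\mathfrak a}$ of $\overline{M}_H(v)$ sends $E$ to the
determinants of $E$ and of its transform by ${\bf P}$.
The first homology of the target is $H^{odd}(X,\Z)$.
By \eqref{eq:ch}, $A$ acts on the target through the isogeny
$\xi \mapsto \xi v$, whose kernel is $\Gamma_v$.
So if $K$ is a fiber of ${\mathfrak a}$, then
\begin{equation}\label{eq:quot}
\overline{M}_H(v) \cong (K \times A)/\Gamma_v ,
\end{equation}
where $\gamma \in \Gamma_v$ acts by
$(E,a) \mapsto (\gamma \cdot E,a-\gamma)$.
For type $(2,1)$, let $\widetilde{K}$ be the blow-up of $K$ along its
reduced singular locus.
For the other types, let $\widetilde{K}:=K$.
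We denote the smooth locus of $\widetilde{K}$ by $U$, and put
$\dim K=2d$.

The next proposition collects results of \cite{Y1} for $m=1$, and of
\cite{KLS}, \cite{LS}, \cite{PR1}, \cite{PR3}, \cite{PR4} for
$m \geq 2$.

\begin{prop}\label{prop:known}
If $(m,n)=(1,1)$, then $K$ is a point.
Otherwise the following hold.
\begin{enumerate}
\item
$\overline{M}_H(v)$ is a normal projective variety.
It is locally factorial unless $(m,n)=(2,1)$.
\item
$\widetilde{K}$ has terminal singularities, and $U$ contains the stable
sheaves of $K$.
The manifold $U$ is simply connected, $H^0(U,\Omega^1)=0$, and
$H^0(U,\Omega^2)$ is spanned by a symplectic form.
\item
There is a homomorphism
$\theta:v^\perp \to H^2(\overline{M}_H(v),\Z)$ such that, for a family
${\mathcal E}$ of stable sheaves over $S$, the pull-back of $\theta(x)$
to $S$ is the part of degree $2$ of
$p_{S*}(\ch({\mathcal E})\,x^\vee)$.
Here $(r,c,a)^\vee=(r,-c,a)$.
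\item
If $q(v) \geq 3$, then $\theta$ induces an isomorphism of Hodge
structures $v^\perp \to H^2(K,\Z)$, and
\begin{equation}\label{eq:fujiki}
\int_K \theta(x)^{2d}=C\,q(x)^d
\end{equation}
with a constant $C>0$ depending only on the type.
\item
Two triples $(X,H,v)$ of the same type are connected by a chain of
deformations of triples and of Fourier-Mukai transforms which induce
isomorphisms of the moduli spaces.
Along the deformations, $\overline{M}_H(v)$ and $K$ form locally trivial
families.
Both operations preserve $\theta$ up to sign.
\end{enumerate}
\end{prop}

The class in (3) is the first Chern class of a topological determinant
line bundle.
This bundle descends from the quot-scheme to all of $\overline{M}_H(v)$,
because $x$ is orthogonal to the Mukai vectors of all stable factors.

\subsection{Cohomology of the smooth locus}

A birational map only identifies open sets, so we need to recognize
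$v^\perp$ on $U$.

\begin{prop}\label{prop:U}
Assume that $(m,n) \ne (1,1),(2,1)$.
\begin{enumerate}
\item
$\theta$ induces an isomorphism of Hodge structures
$v^\perp_\Q \to H^2(K,\Q)^{\Gamma_v}$, and \eqref{eq:fujiki} holds.
\item
If $x \in v^\perp_\Q$ and $\theta(x)|_U$ is integral, then
$x \in v^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{prop:known} (4) gives (1) for $q(v) \geq 3$, and it
gives (2) for $m=1$, $n \geq 3$.
By \eqref{eq:quot}, $H^2(K,\Q)^{\Gamma_v}$ is the image of
$H^2(\overline{M}_H(v),\Q)$.
In a proper locally trivial family, the cohomology groups of the fibers
and of their smooth loci form local systems.
So by Proposition \ref{prop:known} (5) we may assume in the remaining
cases that $v=(m,0,-mn)$.
Write $x=(r,c,nr)$.

(i)
Let $(m,n)=(1,2)$.
Then $K$ is the Kummer surface of $X$, and $\Gamma_v=X[2]$ permutes its
sixteen exceptional curves $C_i$ transitively.
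Let $\pi_*:H^2(X,\Z) \to H^2(K,\Z)$ be the usual map.
It doubles the intersection form and has primitive image \cite{N1}.
We have
\[
\theta(x)|_K=\pi_*c+\frac{r}{2}\sum_i C_i ,
\]
which proves (1).
If this class is integral, then intersecting with $C_1$ gives
$r \in \Z$.
As $\frac12\sum_i C_i$ is integral, so is $\pi_*c$, and hence so is $c$.

(ii)
Let $m \geq 2$. Then $l:=mn \geq 3$.
Take distinct $P_1,\dots,P_m \in \widehat{X}$ and put
$F:=\bigoplus_i P_i$.
Let $S$ be the variety of $l$-tuples of quotients
$\lambda_j:F \to \C_{x_j}$ with $\sum_j x_j=0$.
It is a $({\mathbb P}^{m-1})^l$-bundle over $X^{l-1}$.
Outside codimension $2$ the $x_j$ are distinct, and then
$E:=\ker(F \to \bigoplus_j \C_{x_j})$ is $\mu$-semi-stable with
$v(E)=v$.

The saturated subsheaves of $E$ of degree $0$ are the $E \cap F_I$,
where $F_I:=\bigoplus_{i \in I}P_i$.
So $E$ is stable unless, for some $I$ with $0<|I|<m$, at least
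$n(m-|I|)$ of the $\lambda_j$ vanish on $F_I$.
This happens in codimension $n|I|(m-|I|) \geq n(m-1) \geq 2$.
Thus we have a family of stable sheaves over an open set
$S^0 \subset S$ with $H^2(S^0,\Z)=H^2(S,\Z)$.
It lies in one fiber of ${\mathfrak a}$, which we may take to be $K$.

The pull-back of $\theta(x)$ to $S^0$ is $\sum_j (x_j^*c-rh_j)$, where
$h_j$ is the tautological class of the $j$-th projective bundle.
If it is integral, then $r \in \Z$ and $\sum_j x_j^*c$ is integral on
$X^{l-1}$.
Evaluate the latter class on $t \in H_1(X,\Z)$ in the first factor and
$t' \in H_1(X,\Z)$ in the second factor.
Since $x_l=-x_1-\dots-x_{l-1}$, the result is $c(t,t')$.
Hence $c$ is integral.
\end{proof}

\subsection{Commutator pairings}\label{subsect:pairing}

We use a topological form of the commutator pairing of a theta group.
Let a finite abelian group $\Gamma$ act on a simply connected manifold
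$U$.
Let $y \in H^2(U,\Z)$ be an invariant class, represented by an invariant
closed $2$-form $\omega$.
For $\gamma,\gamma' \in \Gamma$, choose a point $u \in U$ and paths
$b,b'$ from $u$ to $\gamma u,\gamma' u$.
There is a piecewise smooth square $\Delta:[0,1]^2 \to U$ whose bottom,
right, top and left sides are $b,\gamma b',\gamma' b,b'$.
Its boundary is $(1-\gamma')b-(1-\gamma)b'$.

\begin{defn}
We set $e_y(\gamma,\gamma'):=-\int_\Delta \omega \in \R/\Z$.
\end{defn}

This does not depend on $\omega$, since an invariant $1$-form has
integral $0$ over $\partial\Delta$.
Let $(u_1,b_1,b_1',\Delta_1)$ be a second choice and $z$ a path from $u$
to $u_1$.
There are $2$-chains $C,C'$ with
\[
\partial C=b_1-b+(1-\gamma)z,\qquad
\partial C'=b_1'-b'+(1-\gamma')z .
\]
Then $\Delta_1-\Delta-(1-\gamma')C+(1-\gamma)C'$ is a cycle, so the
integrals of $\omega$ over $\Delta$ and $\Delta_1$ differ by an integer.
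Thus $e_y$ is well defined.
It is additive in $y$ and compatible with pull-back by equivariant maps.

We apply this to the action of $\Gamma_v$ on
$U \subset \widetilde{K}$.
For $x \in v^\perp$ we write $e_x:=e_{\theta(x)}$.

\begin{lem}\label{lem:pairing}
\begin{enumerate}
\item
If $\xi,\xi' \in V_v$ represent $\gamma,\gamma' \in \Gamma_v$, then
$e_x(\gamma,\gamma') \equiv \langle \xi\xi' v,x \rangle \mod \Z$.
\item
If $B$ is a $\Gamma_v$-invariant divisor on $U$, then $e_{[B]}=0$.
\item
$A$ acts faithfully on $\overline{M}_H(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $y$ is the restriction of an integral class
$\widetilde{y}$ on $(U \times A)/\Gamma_v$.
Let $\omega_A$ be the translation invariant form on $A$ representing the
pull-back of $\widetilde{y}$ by an orbit map.
Since $H^1(U,\R)=0$, the form $\omega+\omega_A$ descends to a form
representing $\widetilde{y}$.
The map
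\[
[0,1]^2 \to U \times A,\qquad
(s,s') \mapsto (\Delta(s,s'),-s\xi-s'\xi')
\]
closes up to a map of a $2$-torus to $(U \times A)/\Gamma_v$.
Therefore $\int_\Delta\omega+\omega_A(\xi,\xi') \in \Z$, that is,
\[
e_y(\gamma,\gamma') \equiv \omega_A(\xi,\xi') \mod \Z .
\]
For $\widetilde{y}=\theta(x)$, formula \eqref{eq:ch} gives
$\omega_A(\xi,\xi')=\langle \xi\xi' v,x \rangle$.
This proves (1).
The divisor $(B \times A)/\Gamma_v$ is disjoint from a general orbit, so
its class has $\omega_A=0$.
This proves (2).

An element $\gamma \in A$ which acts trivially lies in $\Gamma_v$.
We can take $b$ constant and $\Delta(s,s')=b'(s')$, so
$e_x(\gamma,\cdot)=0$ for all $x \in v^\perp$.
By \eqref{eq:normal} with $r=0$ and $c$ arbitrary, $\gamma=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The objects attached to $(Y,H',w)$ are denoted by
$A',K',\widetilde{K}',U'$.

\subsection{Reduction to the Albanese fiber}\label{subsect:reduction}

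\begin{prop}\label{prop:reduction}
Assume that $\overline{M}_{H'}(w)$ is birationally equivalent to
$\overline{M}_H(v)$.
Then there are an isomorphism $h:A' \to A$ with
$h(\Gamma_w)=\Gamma_v$ and a birational map
$f_0:\widetilde{K}' \dashrightarrow \widetilde{K}$ with
$f_0 \circ \gamma=h(\gamma) \circ f_0$ for $\gamma \in \Gamma_w$.
The map $f_0$ is an isomorphism in codimension one.
Moreover $v$ and $w$ have the same type.
\end{prop}

\begin{proof}
We have a birational map
\[
f:(\widetilde{K}' \times A')/\Gamma_w \dashrightarrow
(\widetilde{K} \times A)/\Gamma_v .
\]
Both sides are projective and terminal, with numerically trivial
canonical class.
So $f$ is an isomorphism in codimension one \cite[Cor. 3.54]{KM}, and it
identifies the vector fields on the smooth loci.
We have $H^0(U,T_U) \cong H^0(U,\Omega^1)=0$ and
$H^0(U,{\mathcal O})=\C$.
Hence the space of vector fields on $(U \times A)/\Gamma_v$ is $\Lie A$.

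We get an isomorphism $f_*:\Lie A' \to \Lie A$ with
$f \circ \exp(\zeta)=\exp(f_*\zeta) \circ f$.
By Lemma \ref{lem:pairing} (3), it induces an isomorphism $h:A' \to A$,
and $f$ is $h$-equivariant.
The largest open subsets of the smooth loci which are identified by $f$
are therefore invariant under $A'$ and $A$.
So their complements meet every Albanese fiber in codimension at least
$2$.

Since $U'$ and $U$ have no non-zero $1$-forms, $f$ and $f^{-1}$ send
fibers to fibers.
After composing with an element of $A$, the map $f$ restricts to
$f_0:\widetilde{K}' \dashrightarrow \widetilde{K}$.
The stabilizers of these fibers are $\Gamma_w$ and $\Gamma_v$, so
$h(\Gamma_w)=\Gamma_v$.
Finally, $\Gamma_v$ has exponent $mn$ and order $m^8n^4$, and these
numbers determine the type.
\end{proof}

For type $(1,1)$ we have $M_H(v) \cong A$, so Theorem \ref{thm:main}
holds in this case.

\subsection{The case where $(m,n) \ne (1,1),(2,1)$}
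\label{subsect:general}

By Proposition \ref{prop:Y}, we only have to prove the necessity of (1).
Let $f_0$ and $h$ be as in Proposition \ref{prop:reduction}.

\begin{prop}\label{prop:isometry}
There is a Hodge isometry $g:w^\perp \to v^\perp$ such that
\begin{equation}\label{eq:compatible}
e_{g(x)}(h(\gamma),h(\gamma'))=e_x(\gamma,\gamma')
\qquad (x \in w^\perp,\ \gamma,\gamma' \in \Gamma_w).
\end{equation}
\end{prop}

\begin{proof}
The map $f_0$ identifies invariant open subsets of $U'$ and $U$ whose
complements have codimension at least $2$.
Call this common open set $U_0$.
It is simply connected and has the same $H^2$ as $U$ and $U'$.
Take a smooth projective variety $Z$ with birational morphisms
$\pi:Z \to K$ and $\pi':Z \to K'$ which resolve $f_0$ and are
isomorphisms over $U_0$.

We claim that for every $x \in w^\perp_\Q$ there is
$g(x) \in v^\perp_\Q$ with
\begin{equation}\label{eq:U0}
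\theta(g(x))|_{U_0}=\theta(x)|_{U_0}.
\end{equation}
Since $h^{2,0}(Z)=1$, both $\pi'^*\theta(T(Y)_\Q)$ and
$\pi^*\theta(T(X)_\Q)$ equal the smallest rational Hodge substructure
containing $H^{2,0}(Z)$.
This proves the claim for $x \in T(Y)_\Q$.
If $x \in N(Y)_\Q$, then $\pi'^*\theta(x)$ is the class of a
$\Q$-divisor.
By averaging, $\theta(x)|_{U_0}$ is the class of an invariant
$\Q$-divisor on $U_0$.
Its closure in $K$ is $\Q$-Cartier, by \eqref{eq:quot} and the local
factoriality of $\overline{M}_H(v)$.
So the closure has a class in $H^2(K,\Q)^{\Gamma_v}$, and the claim
follows from Proposition \ref{prop:U} (1).

By Proposition \ref{prop:U} (2), $g(x)$ is unique and
$g(w^\perp) \subset v^\perp$.
By symmetry, $g:w^\perp \to v^\perp$ is bijective.
It preserves the Hodge structures by construction, and \eqref{eq:U0}
implies \eqref{eq:compatible}.

To see that $g$ is an isometry, we argue as in \cite[Lem. 2.6]{H}.
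Let $\sigma'$ span $H^{2,0}(Y)$, and put $\sigma:=g(\sigma')$ and
$\eta:=\pi^*\theta(\sigma)=\pi'^*\theta(\sigma')$.
For $x \in w^\perp_\C$, put $y:=\pi^*\theta(g(x))$ and
$y':=\pi'^*\theta(x)$.
By \eqref{eq:U0}, $y-y'$ is a linear combination of divisors $B$
contracted by both $\pi$ and $\pi'$.
The classes $y(\eta\overline{\eta})^{d-1}$ and
$y'(\eta\overline{\eta})^{d-1}$ are pulled back from $K$ and $K'$
respectively, so their integrals over such a $B$ vanish.
Hence
\[
\int_Z y^2(\eta\overline{\eta})^{d-1}
=\int_Z y'^2(\eta\overline{\eta})^{d-1}.
\]
If $x$ is of type $(1,1)$, then expanding \eqref{eq:fujiki} gives
\[
\int_Z(\eta\overline{\eta})^d
=C_1\langle\sigma,\overline{\sigma}\rangle^d,\qquad
\int_Z y^2(\eta\overline{\eta})^{d-1}
=C_2\,q(g(x))\langle\sigma,\overline{\sigma}\rangle^{d-1},
\]
where $C_1,C_2>0$ depend only on the type.
The same formulas hold with $y',x,\sigma'$ in place of $y,g(x),\sigma$.
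So the positive numbers $\langle\sigma,\overline{\sigma}\rangle$ and
$\langle\sigma',\overline{\sigma'}\rangle$ are equal, and
$q(g(x))=q(x)$.
\end{proof}

In general an isometry $w^\perp \to v^\perp$ does not extend to the
Mukai lattices, and an extension may have determinant $-1$.
The pairings remove both obstructions.

\begin{lem}\label{lem:extend}
An isometry $g:w^\perp \to v^\perp$ satisfying \eqref{eq:compatible}
extends to an isometry $\Lambda(Y) \to \Lambda(X)$ of determinant $1$.
\end{lem}

\begin{proof}
The Hodge structures play no role here.
So by Lemma \ref{lem:normal} we may assume that
$\Lambda(Y)=\Lambda(X)=:\Lambda$, that $w=v=(m,0,-mn)$, and that both
pairings are given by \eqref{eq:normal}.
There are two extensions of $g$ to an isometry of $\Lambda_\Q$, and they
differ by $R_{v_0}$.
Let $\widetilde{g}$ be the one of determinant $1$.
We show that it preserves $\Lambda \otimes \Z_p$ for every prime $p$.

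On the discriminant group $\Z/2n$ of $v^\perp$, the isometry $g$ acts by
an integer $k$ with $k^2 \equiv 1 \mod 4n$.
So it acts by $\pm 1$ on the $p$-primary part.
Hence one of the two extensions, say $g'$, preserves
$\Lambda \otimes \Z_p$.
If $p \nmid n$, then so does $R_{v_0}$, and we are done.

Assume that $p \mid n$. We have to show that $\det g'=1$.
For a non-zero $\gamma \in \frac{mn}{p}\Gamma_v$, let $W_\gamma$ be the
image of $\{x \in v^\perp \mid e_x(\gamma,\cdot)=0\}$ in
$\Lambda/p\Lambda$.
By \eqref{eq:compatible}, $g'(W_\gamma)=W_{h(\gamma)}$.
We can write $\gamma=(\frac{mn}{p}t,0)$ with
$0 \ne t \in H_1(X,\F_p)$.
For $x=(r,c,nr)$, formula \eqref{eq:normal} gives
$e_x(\gamma,(t',\alpha'))=c(t,t')/p$.
Therefore
\[
W_\gamma=H^0(X,\F_p) \oplus {\textstyle\bigwedge^2} t^\perp ,
\]
where $t^\perp \subset H^1(X,\F_p)$ is the annihilator of $t$.
This is a $4$-dimensional subspace on which $q$ vanishes.
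Any two subspaces of this form meet in dimension $4$ or $2$.
So $W_\gamma$ and $g'(W_\gamma)$ lie in the same one of the two families
of maximal totally singular subspaces of $\Lambda/p\Lambda$.
Thus $g'$ has Dickson invariant $0$, that is, $\det g'=1$.
\end{proof}

By Proposition \ref{prop:torelli}, the extension of $g$ is induced by a
Fourier-Mukai transform $\Phi$.
We have $\Phi(w)=\pm v$, and the sign is corrected by a shift.
This proves Theorem \ref{thm:main} for $(m,n) \ne (2,1)$.

\subsection{The case where $(m,n)=(2,1)$}\label{subsect:OG}

Here $\Gamma_v=A[2]$ by Lemma \ref{lem:normal}.
We quote the following results.

\begin{prop}\label{prop:OG6}
Let $v$ and $w$ be of type $(2,1)$.
\begin{enumerate}
\item
{\rm (\cite{LS}, \cite{PR1}, \cite{PR2})}
$\widetilde{K}$ is an irreducible symplectic manifold deformation
equivalent to O'Grady's sixfold.
The map $\theta$ extends to a Hodge isometry from the orthogonal sum
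$v^\perp \oplus \Z\epsilon$ onto $H^2(\widetilde{K},\Z)$, where
$q(\epsilon)=-1$ and $2\epsilon$ is the class of the exceptional
divisor.
\item
{\rm (\cite{MW})}
The group of automorphisms of $\widetilde{K}$ acting trivially on
$H^2(\widetilde{K},\Z)$ has order $2^8$.
\item
{\rm (\cite{MR}, \cite[Thm. 1.6, Prop. 6.2]{Ma1})}
Every Hodge isometry
$H^2(\widetilde{K}',\Z) \to H^2(\widetilde{K},\Z)$ has the form
$\pm R \circ f_{0*}$.
Here $f_0$ is a birational map, and $R$ is a product of reflections in
prime divisors $B$ of negative square.
Such a reflection changes an integral class by an integral multiple of
$[B]$.
\end{enumerate}
\end{prop}

In (3), the result of \cite{MR} is that the monodromy group consists of
all orientation preserving isometries.
So every isometry is a parallel transport operator up to sign, and
\cite{Ma1} applies.

\medskip

(i) {\it Necessity of} (2).
By Proposition \ref{prop:reduction} there is a Hodge isometry
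$G:w^\perp \oplus \Z\epsilon \to v^\perp \oplus \Z\epsilon$.
Since $N(X)$ contains a hyperbolic plane, the restriction
$T(Y) \to T(X)$ of $G$ extends to an isometry
$\Lambda(Y) \to \Lambda(X)$ \cite[Thm. 1.14.4]{N2}.
After composing with $R_{(1,0,1)}$ if necessary, the extension has
determinant $1$.
So it is induced by a Fourier-Mukai transform $\Phi$.

In $\Lambda(X)/2\Lambda(X)$, the orthogonal complement of the image of
$N(X)$ is the image of $T(X)$.
The orthogonal complement of the image of $v^\perp$ is $\{0,v_0\}$.
Hence $v_0$ is even if and only if some
$\tau \in T(X) \setminus 2T(X)$ pairs evenly with
$v^\perp \oplus \Z\epsilon$, and then
$\tau \equiv v_0 \mod 2\Lambda(X)$.
The condition on $\tau$ is preserved by $G$.
So either $v_0$ and $w_0$ are both even and
$\Phi(w_0) \equiv v_0 \mod 2\Lambda(X)$, or they are both odd.
In the latter case we apply Lemma \ref{lem:odd} in Appendix to $v_0$ and
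to $\Phi(w_0)$.
In both cases (2) holds.

\medskip

(ii) {\it Sufficiency of} (2).
By Proposition \ref{prop:Y} and Lemma \ref{lem:approx} in Appendix, we
may assume that $Y=X$ and that there is an isometry $G$ of
$\Lambda(X) \oplus \Z\epsilon$ with
\begin{equation}\label{eq:G}
G|_{T(X)}=\id,\qquad G \equiv \id \mod 2,\qquad G(w_0)=\pm v_0 .
\end{equation}
It restricts to a Hodge isometry
$H^2(\widetilde{K}',\Z) \to H^2(\widetilde{K},\Z)$, which we write as
$\pm R \circ f_{0*}$ by Proposition \ref{prop:OG6} (3).
The group $A[2]$ acts on both $\widetilde{K}'$ and $\widetilde{K}$.
We shall show that $f_0$ is equivariant.

Both actions are faithful by Lemma \ref{lem:pairing} (3), and they are
trivial on $H^2$ by Proposition \ref{prop:OG6} (1).
So on both sides $A[2]$ is the whole group of Proposition
\ref{prop:OG6} (2).
A birational self-map acting trivially on $H^2$ preserves an ample
class, so it is an automorphism.
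Hence there is an automorphism $\phi$ of $A[2]$ with
$f_0 \circ \gamma=\phi(\gamma) \circ f_0$.

A prime divisor $B$ of negative square is the only prime divisor in its
class, because distinct prime divisors pair non-negatively.
So $B$ is $A[2]$-invariant, and Lemma \ref{lem:pairing} (2) gives
$e_{R(y)}=e_y$ for all $y \in H^2(\widetilde{K},\Z)$.
The same lemma gives $e_{2\epsilon}=0$, and $2e_x=0$ for $x \in v^\perp$
by \eqref{eq:normal}.
So $e_{-y}=e_y$ as well.
Therefore
\begin{equation}\label{eq:phi}
e_{G(x)}(\phi(\gamma),\phi(\gamma'))=e_x(\gamma,\gamma')
\qquad (x \in w^\perp).
\end{equation}
On the other hand, by \eqref{eq:G} we have $w_0 \equiv v_0 \mod 2$, and
$G(x)=x_1+2j\epsilon$ with $j \in \Z$, $x_1 \in v^\perp$ and
$x_1 \equiv x \mod 2$.
For $\xi,\xi' \in V$, Lemma \ref{lem:pairing} gives
\[
e_{G(x)}(\xi/2,\xi'/2)
=\tfrac12\langle \xi\xi' v_0,x_1 \rangle
=\tfrac12\langle \xi\xi' w_0,x \rangle
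=e_x(\xi/2,\xi'/2)
\]
in $\R/\Z$.
Together with \eqref{eq:phi}, this shows that $\phi$ preserves $e_x$ for
every $x \in w^\perp$.

We now use the coordinates $A[2] \cong H_1(X,\F_2) \oplus H^1(X,\F_2)$
given by Lemma \ref{lem:normal} for $w$.
Let $\Pi \subset H^1(X,\F_2)$ be a plane.
Take $\psi(x)=(0,c,0)$, where $c$ reduces to the generator of
$\bigwedge^2\Pi$.
By \eqref{eq:normal}, the radical of $e_x$ is $\Pi^\perp \oplus \Pi$, so
$\phi$ preserves this subspace.
For $\alpha \ne 0$, the intersection of these subspaces over all
$\Pi \ni \alpha$ is $\{0,(0,\alpha)\}$.
For $t \ne 0$, the intersection over all $\Pi \subset t^\perp$ is
$\{0,(t,0)\}$.
Hence $\phi=\id$.

By \eqref{eq:quot}, $f_0 \times \id_A$ descends to a birational map
$\overline{M}_{H'}(w) \dashrightarrow \overline{M}_H(v)$.
This completes the proof of Theorem \ref{thm:main}.
\qed

\begin{rem}
Step (i) only uses a birational map of the Albanese fibers.
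So for type $(2,1)$, condition (2) is also necessary and sufficient for
the sixfolds $\widetilde{K}'$ and $\widetilde{K}$ to be birationally
equivalent.
\end{rem}

\subsection{Applications}\label{subsect:applications}

\begin{proof}[Proof of Corollary \ref{cor:OG}]
Assertion (1) follows from Theorem \ref{thm:main} and Lemma
\ref{lem:odd}.
For (2), put $k:=9^{2l}+1$ and take $X$ with $\NS(X)=\Z H$ and
$(H,H)=2k^2$.
For $1 \leq i \leq 2l$, we set
\[
a:=3^i,\qquad b:=(k-1)/a,\qquad u_i:=(b(k+1),H,a).
\]
Then $q(u_i)=1$ and $u_i$ is odd.
So the binary lattice $L_i:=u_i^\perp \cap N(X)$ has determinant
$-4k^2$.
If $z_1,z_2$ is a basis of $L_i$ with $q(z_1)=0$, then
$\langle z_1,z_2 \rangle=\pm 2k$, and the residue of $q(z_2)$ modulo $k$
depends only on the isotropic line $\Z z_1$.

Take $z_1=(kb^2,bH,k)$.
The vector $z=(b(k+1),0,-a) \in L_i$ satisfies
$\langle z,z_1 \rangle=-2kb$ and $q(z)=k^2-1$.
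Hence $z \equiv \pm bz_2 \mod \Z z_1$, and
$b^2q(z_2) \equiv -1 \mod k$.
Since $ab \equiv -1 \mod k$, we get $q(z_2) \equiv -9^i \mod k$.
These $2l$ residues are distinct, and each $L_i$ has only two isotropic
lines.
So the $L_i$ fall into at least $l$ isometry classes, and we keep one
$u_i$ from each of $l$ classes.
The last assertion follows from (1) and Theorem \ref{thm:main}.
\end{proof}

For a principal polarization, the classification is that of binary
quadratic forms.
The following extends \cite[Cor. 0.4]{Y3}, which settled a conjecture of
Mukai on the case $w=(1,0,-n)$, $n \geq 3$.

\begin{cor}
Assume that $\NS(X)=\Z H$ and $(H,H)=2$.
To $v=(r,jH,a)$ attach the form $Q_v:=rx^2+2jxy+ay^2$.
Let $v,w \in N(X)$ be positive with $q(v),q(w) \geq 2$.
Then $\overline{M}_H(w)$ is birationally equivalent to
$\overline{M}_H(v)$ if and only if $Q_w$ is $GL_2(\Z)$-equivalent to
$\pm Q_v$.
\end{cor}

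\begin{proof}
It is classical that the isometries of $N(X)$ are, up to sign, the
substitutions by $GL_2(\Z)$.
They act trivially on the discriminant group $\Z/2$, so each of them
extends to $\Lambda(X)$ both by $\id$ and by $-\id$ on $T(X)$.
Since $\rk T(X)=5$, one of the extensions has determinant $1$.
So every isometry of $N(X)$ comes from a Fourier-Mukai transform.
This proves the claim except for type $(2,1)$.
A form $Q_{v_0}$ with $q(v_0)=1$ is equivalent to $x^2-y^2$ if $v_0$ is
odd, and to $2xy$ if $v_0$ is even.
So for type $(2,1)$, condition (2) is again equivalent to the stated
one.
\end{proof}

\section{Appendix}\label{sect:appendix}

We prove the two lattice lemmas used in section \ref{subsect:OG}.
We write $\Lambda,N,T$ for $\Lambda(X),N(X),T(X)$.

\subsection{Odd vectors}

\begin{lem}\label{lem:odd}
If $v_0 \in N$ is odd and $q(v_0)=1$, then
$\Phi(v_0) \equiv (1,0,1) \mod 2\Lambda$ for a Fourier-Mukai transform
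$\Phi$ from $X$ to itself.
\end{lem}

\begin{proof}
The Hodge isometry $(r,c,a) \mapsto (a,c,r)$ has determinant $-1$ and
fixes $(1,0,1)$.
So by Proposition \ref{prop:torelli} we may use Hodge isometries of
either determinant.
Write $v_0=(r,c,a)$.
If $r$ and $a$ are even, then $(c,c')$ is odd for some $c' \in \NS(X)$,
and multiplication by $e^{c'}$ makes $a$ odd.
Exchanging $r$ and $a$ if necessary, we may thus assume that $r$ is odd.
Multiplication by $e^c$ now makes the middle component divisible by $2$.
Then $q(v_0)=1$ forces the last component to be odd.
\end{proof}

\subsection{Congruent vectors}

Let $P$ be an indefinite quadratic space over $\Q$ of dimension at least
$3$.
Every non-zero rational number is the spinor norm of an element of
$SO(P)$ \cite[101:8]{OM}.
By strong approximation, the kernel of the spinor norm is dense in the
corresponding group over the finite ad\`eles ${\mathbb A}_f$
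\cite[104:4]{OM}.
We use these facts in the following form:
\begin{enumerate}
\item[$(*)$]
If all components of an element of $SO(P \otimes {\mathbb A}_f)$ have
the same rational number as spinor norm, then this element lies in the
closure of $SO(P)$.
\end{enumerate}

\begin{lem}\label{lem:approx}
Let $v_0,w_0 \in N$ satisfy $q(v_0)=q(w_0)=1$ and
$v_0 \equiv w_0 \mod 2\Lambda$.
Let $\widehat{\Lambda}:=\Lambda \oplus \Z\epsilon$ be the orthogonal sum
with $q(\epsilon)=-1$.
Then there are a Fourier-Mukai transform $\Phi$ from $X$ to itself and
an isometry $G$ of $\widehat{\Lambda}$ such that $\rk\Phi(w_0)>0$ and
\[
G|_T=\id,\qquad G \equiv \id \mod 2,\qquad G(\Phi(w_0))=\pm v_0 .
\]
\end{lem}

\begin{proof}
The vectors $s_\pm:=(v_0 \pm w_0)/2 \in N$ are orthogonal, and
$q(s_+)+q(s_-)=1$.
Replacing $w_0$ by $-w_0$ if necessary, we may assume that $b:=q(s_+)$
is odd.
The rational isometry $\rho:=R_{v_0}R_{s_+}$ sends $w_0$ to $v_0$, has
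spinor norm $b$, and preserves $\widehat{\Lambda} \otimes \Z_2$.
Choose $\nu=\pm 1$ with $\nu b \equiv 1 \mod 4$.
Let $L$ be the orthogonal complement of $v_0$ in $N \oplus \Z\epsilon$.
It is indefinite of rank at least $3$.

(i)
For every prime $p$, we construct
$G_p \in SO(\widehat{\Lambda} \otimes \Z_p)$ of spinor norm $\nu$ which
is the identity on $T$ and sends $w_0$ to $v_0$.
For $p=2$ we also require $G_2 \equiv \rho \mod 2$.

Let $p$ be odd.
One of $q(s_\pm)$ is a unit.
So one of $\rho$ and $R_\epsilon R_{s_-}$ is defined over $\Z_p$, sends
$w_0$ to $v_0$, and has a unit as spinor norm.
The bilinear form on $N \oplus \Z\epsilon$ has rank at least $3$ modulo
$p$, and $v_0$ splits off over $\Z_p$.
Hence $L \otimes \Z_p$ contains a unimodular plane, which represents all
units.
We correct the spinor norm by a product of two reflections in vectors of
this plane.

Let $p=2$.
We first find $\lambda \in N \cap v_0^\perp$ with $q(\lambda)$ odd.
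Let $x$ run through $(1,0,0)$, $(0,0,1)$ and $(1,0,1)$, and put
$k_x:=\langle x,v_0 \rangle$.
If some $k_x$ is odd, we take $\lambda=2x-k_xv_0$, for which
$q(\lambda)=4q(x)-k_x^2$.
Otherwise the three numbers $q(x-\frac{k_x}{2}v_0)=q(x)-(k_x/2)^2$ have
an odd sum, and one of the three vectors works.
Now $R_\epsilon R_{\epsilon+2\lambda}$ is defined over $\Z_2$, fixes
$v_0$ and $T$, and is the identity modulo $2$.
Its spinor norm is $1-4q(\lambda) \equiv 5 \mod 8$.
We take $G_2=\rho$ if $\nu b \equiv 1 \mod 8$, and
$G_2=R_\epsilon R_{\epsilon+2\lambda}\,\rho$ otherwise.

(ii)
Put $P:=L_\Q$, and extend its isometries by the identity on the
orthogonal complement.
Then $(G_p\rho^{-1})_p$ is an element of $SO(P \otimes {\mathbb A}_f)$
of spinor norm $\nu b$.
The elements which preserve every $\widehat{\Lambda} \otimes \Z_p$ and
are the identity modulo $2$ form an open subgroup ${\mathcal U}$.
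By $(*)$, there is $\tau \in SO(P)$ in
${\mathcal U} \cdot (G_p\rho^{-1})_p$.
Then $G_0:=\tau\rho$ is an isometry of $\widehat{\Lambda}$ with
\[
G_0|_T=\id,\qquad G_0 \equiv \rho \mod 2,\qquad G_0(w_0)=v_0 .
\]

(iii)
There is $s \in N$ with $s \equiv s_+ \mod 2N$ and $q(s)=\pm 1$.
To see this, write $s_+=(r,c,a)$, so that $q(c)-ra$ is odd.
If $r$ is odd, we take $s=(1,c,q(c)-1)$, and we argue symmetrically if
$a$ is odd.
If both are even, then $q(c)=4j \pm 1$, and we take $s=(2,c,2j)$.
Thus $g:=R_{v_0}R_s \in SO(\Lambda)$ is the identity on $T$, and
$g \equiv \rho \mod 2$.

For $k \in \Z$, the transvection
\[
(r,c,a) \mapsto \bigl(r+2k(c,H)+2k^2a(H,H),\;c+2kaH,\;a\bigr)
\]
is the identity on $T$ and modulo $2$.
By the Hodge index theorem, it sends $g(w_0)$ to a vector of non-zero
rank for a suitable $k$.
After composing $g$ with it, we may assume that $\rk g(w_0) \ne 0$.
By Proposition \ref{prop:torelli}, there is a Fourier-Mukai transform
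$\Phi$ acting as $\pm g$ with $\rk\Phi(w_0)>0$.
Extend $g$ to $\widehat{\Lambda}$ by $g(\epsilon)=\epsilon$.
Then $G:=G_0g^{-1}$ has the required properties.
\end{proof}

\end{document}
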